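# Homological finiteness of regular monoids and their maximal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Pride characterised the completely simple semigroups of type $\mathrm{FP}_n$ that have finitely many left ideals, and Steinberg removed the restriction on left ideals. We extend the first theorem to all regular monoids with finitely many left ideals, and the second to all completely semisimple monoids with finitely many two-sided ideals. When there are finitely many left and right ideals, the homology of finite posets determines exactly which finiteness property each maximal subgroup must have. We also characterise type $\mathrm F_n$ in that case and for all completely simple semigroups, and we answer two questions of Gray and Pride.

## 1. Introduction

Throughout, $\mathrm{FP}_n$ means left-$\mathrm{FP}_n$, and $\mathrm F_n$ is its topological analogue from [GS]. A semigroup $U$ has one of these properties if the monoid $U^1$, obtained by adjoining an identity, has it. For an idempotent $e$ we write $G_e$ for its maximal subgroup and $R_e$, $L_e$ for its $\mathscr R$- and $\mathscr L$-classes.

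### Previous results

Gray and Pride [GP, Theorem 4] proved that, for $n\ge1$, a completely simple semigroup with finitely many left ideals is $\mathrm{FP}_n$ if and only if it has finitely many right ideals and its maximal subgroup is $\mathrm{FP}_n$.

Steinberg [S1] characterised $\mathrm{FP}_n$ for all completely simple semigroups by means of a relation module (see §4). He also characterised $\mathrm F_n$ when there are finitely many left ideals, and obtained a partial result when there are infinitely many.

Ruškuc [Ru, Remark and Open Problem 4.5] asked whether a regular monoid with finitely many left and right ideals is $\mathrm{FP}_n$ exactly when all its maximal subgroups are. The following was known.

* The "only if" direction is false, but it holds for the maximal subgroup $G$ of the minimal ideal [GP, Theorems 2 and 3].
* The "if" direction holds for $n=3$ and finitely presented monoids, by Gray and Malheiro [GM].
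* A monoid with finitely many left and right ideals is left-$\mathrm{FP}_1$ if and only if it is right-$\mathrm{FP}_1$, if and only if $G$ is $\mathrm{FP}_1$ [GP, Corollary 2]. Gray and Pride asked whether this extends to $n>1$.

### New results

All chain complexes are bounded below. We use the following terms.

* A complex is *finite* if it is bounded and its terms are finitely generated projective.
* A complex is *$n$-acyclic* if its homology vanishes in all degrees $\le n$.
* A *finite enlargement* of $C$ is a complex $Y\supseteq C$ with $Y/C$ finite.
* A complex is $\mathrm{FP}_n$ if it has an $n$-acyclic finite enlargement. For a module in degree $0$ this is the usual notion.

For an idempotent $e$ of a monoid $M$, let $\Delta_e$ be the order complex of the poset of principal right ideals properly contained in $eM$. The group $G_e$ acts on it by left multiplication. Let $C(e)$ be its augmented simplicial chain complex, shifted so that
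$$H_{i+1}(C(e))=\widetilde H_i(\Delta_e;\mathbb Z).$$
We use the convention $\widetilde H_{-1}(\varnothing)=\mathbb Z$. In the next two theorems, $\Delta_e$ is empty exactly when $e$ lies in the minimal ideal.

**Theorem A.** *A regular monoid with finitely many left ideals is $\mathrm{FP}_n$ if and only if $C(e)$ is $\mathrm{FP}_n$ over $\mathbb ZG_e$ for every idempotent $e$.*

Take $M=U^1$ with $U$ completely simple. Then $C(e)=\mathbb Z$ for $e\in U$, and $\Delta_1$ is the discrete set of $\mathscr R$-classes of $U$. So this case of Theorem A is the Gray–Pride theorem.

**Theorem B.** *Let $M$ be a regular monoid with finitely many left and right ideals.*

1. *$M$ is $\mathrm{FP}_n$ if and only if the following hold for every idempotent $e$ and all $-1\le i\le n-2$:*
   * *if $\widetilde H_i(\Delta_e;\mathbb Z)$ is infinite, then $G_e$ is $\mathrm{FP}_{n-i-1}$;*
   * *if $\widetilde H_i(\Delta_e;\mathbb Z)$ has an element of prime order $p$, then $G_e$ is $\mathrm{FP}_{n-i-1}$ over $\mathbb F_p$.*
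2. *For $n\ge2$, $M$ is $\mathrm F_n$ if and only if it is $\mathrm{FP}_n$ and the maximal subgroup of its minimal ideal is finitely presented.*

This gives the exact relationship sought in Ruškuc's problem. In particular, its "if" direction holds for every $n$, and outside the minimal ideal $\mathrm{FP}_{n-1}$ suffices.

Next we allow infinitely many left and right ideals. Let $M$ have finitely many two-sided ideals and be *completely semisimple*, meaning that every principal factor is completely simple or completely $0$-simple. Choose ideals
$$\varnothing=I_0\subset I_1\subset\dots\subset I_r=M$$
whose differences $J_k=I_k\setminus I_{k-1}$ are the $\mathscr J$-classes. Choose idempotents $e_k\in J_k$ and a free $\mathbb ZM$-resolution $P$ of $\mathbb Z$. Put
$$\Lambda_k=\mathbb ZM/\mathbb ZI_{k-1},\qquad P^k=\Lambda_k\otimes_{\mathbb ZM}P\qquad(1\le k\le r+1).$$
Fix $n$. A *model at level $k$* is a finite enlargement $Y$ of the $\Lambda_k$-complex $P^k$ such that $\Lambda_{k+1}\otimes_{\Lambda_k}Y$ is $n$-acyclic.

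**Theorem C.** *Perform the following tests for $k=r,r-1,\dots,1$. If all earlier tests have succeeded, then a model at level $k$ exists. Choose any such model $Y$, and test whether $e_kY$ is $\mathrm{FP}_n$ over $\mathbb ZG_{e_k}$.*

*The monoid $M$ is $\mathrm{FP}_n$ if and only if all $r$ tests succeed. If $J_k$ has finitely many $\mathscr L$-classes, the test at level $k$ is equivalent to $C(e_k)$ being $\mathrm{FP}_n$.*

This criterion is recursive rather than a closed formula. We show in §4 that for a completely simple semigroup with an identity adjoined it reduces to Steinberg's theorem.

Finally, let $U=\mathcal M(G;A,B;(c_{ba}))$ be a Rees matrix semigroup over a group, normalised so that $c_{b_0a}=c_{ba_0}=1$. Put $\bar A=A\setminus\{a_0\}$. For $T\subseteq G$, let $\Phi_T$ be the free group on $T\sqcup(\bar A\times B)$. Define $\psi_T:\Phi_T\to G$ by $t\mapsto t$ and $(a,b)\mapsto c_{ba}$, and let $N_T=\ker\psi_T$.

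**Theorem D.** *For $n\ge2$, $U$ is $\mathrm F_n$ if and only if $A$ is finite and there is a finite $T\subseteq G$ such that:*

* *$\psi_T$ is onto;*
* *$N_T$ is finitely generated as a normal subgroup of $\Phi_T$;*
* *$N_T^{\rm ab}$ is $\mathrm{FP}_{n-2}$ over $\mathbb ZG$.*

There is no restriction on $B$, so this completes the case left unfinished in [S1]. Section 6 shows that Gray and Pride's question above has a negative answer for every $n\ge2$. It also answers their question about simple monoids.

**Sources of ideas.** The use of the posets $\Delta_e$ to compute derived functors is due to Margolis, Saliola and Steinberg [MSS], and was developed equivariantly in [S2]. Proposition 3.2 is a chain-level form of their computation. Finiteness conditions on complexes are classical (see [Br]), as is reduction along idempotent ideals (see [APT]). The graph used in §4 is Steinberg's [S1].

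## 2. Complexes of type $\mathrm{FP}_n$

Write $C[j]$ for $C$ shifted up by $j$ degrees. Finite enlargements split degreewise, so they are exactly the mapping cones of chain maps $F\to C$ with $F$ finite. We use two elementary facts repeatedly.

**Killing homology.** Suppose $C$ is $(m-1)$-acyclic and $Q\to H_m(C)$ is onto, with $Q$ finitely generated projective. Lift this map to the cycles. The cone of $Q[m]\to C$ is then an $m$-acyclic finite enlargement of $C$.

**Lowest homology.** An $(m-1)$-acyclic complex $X$ of projectives is the direct sum of a contractible complex and a complex of projectives in degrees $\ge m$. The latter has degree $m$ term $Z_m(X)$. Hence, for any right module $W$,
$$W\otimes X\text{ is }(m-1)\text{-acyclic},\qquad H_m(W\otimes X)=W\otimes H_m(X).\tag{2.1}$$

**Lemma 2.1.** *The following hold over any ring.*

(a) *Type $\mathrm{FP}_n$ is invariant under quasi-isomorphism.*

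(b) *Let $C'\to C\to C''\to C'[1]$ be an exact triangle. If $C'$ is $\mathrm{FP}_{n-1}$ and $C$ is $\mathrm{FP}_n$, then $C''$ is $\mathrm{FP}_n$. If $C'$ and $C''$ are $\mathrm{FP}_n$, so is $C$. In particular, a finite enlargement of a complex is $\mathrm{FP}_n$ if and only if that complex is.*

(c) *If $C$ is $(m-1)$-acyclic and $\mathrm{FP}_m$, then $H_m(C)$ is finitely generated.*

(d) *$C\oplus D$ is $\mathrm{FP}_n$ if and only if both summands are.*

(e) *For a module $V$ and $j\le n$, the complex $V[j]$ is $\mathrm{FP}_n$ if and only if $V$ is $\mathrm{FP}_{n-j}$ in the usual sense.*

*Proof.* (a) Maps from finite complexes lift, up to homotopy, through quasi-isomorphisms.

(b) Choose maps $F'\to C'$ and $F\to C$ from finite complexes, with $(n-1)$-acyclic and $n$-acyclic cones respectively. We may discard the terms of $F'$ in degrees $\ge n$. Then $F'\to C\to\operatorname{cone}(F\to C)$ is null-homotopic, so $F'\to C$ lifts up to homotopy to $F$.

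By the five lemma, the induced map $\operatorname{cone}(F'\to F)\to C''$ is bijective on $H_i$ for $i<n$ and onto for $i=n$. This proves the first assertion. The second follows by applying the first to $C''[-1]\to C'\to C$. The third follows from these two, since finite complexes are $\mathrm{FP}_n$ for every $n$.

(c) Choose $F\to C$ with $F$ finite and with $m$-acyclic cone. Then $F$ is $(m-1)$-acyclic, so $Z_m(F)$ is a summand of $F_m$. It maps onto $H_m(C)$.

(d) Sufficiency is clear. For necessity, use descending induction on $m$ such that both summands are $(m-1)$-acyclic. If $m>n$ there is nothing to prove. Otherwise (c) shows that $H_m(C)$ and $H_m(D)$ are finitely generated. Kill both, and apply (b) and the induction hypothesis.

(e) Shift so that $j=0$. A finitely generated partial resolution of length $n$ gives an $n$-acyclic cone. Conversely, (c) gives a surjection $Q\to V$ with $Q$ finitely generated free. Its kernel is $\mathrm{FP}_{n-1}$ as a complex, by (a) and (b). Now use induction on $n$. ∎

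**Lemma 2.2 (detection).** *Let $\Lambda,\Pi_1,\dots,\Pi_s$ be rings. For each $j$, let $W_j$ be a $(\Pi_j,\Lambda)$-bimodule that is finitely generated projective over $\Pi_j$. Let $X$ be a complex of projective $\Lambda$-modules.*

*If $X$ is $\mathrm{FP}_n$, then each $W_j\otimes_\Lambda X$ is $\mathrm{FP}_n$ over $\Pi_j$. The converse holds provided that the only $\Lambda$-module $V$ with $W_j\otimes_\Lambda V=0$ for all $j$ is $V=0$.*

*Proof.* The functor $W_j\otimes-$ preserves finite enlargements. By (2.1) it preserves $n$-acyclicity of complexes of projectives. This proves the first assertion.

For the converse, use descending induction on $m$ such that $X$ is $(m-1)$-acyclic. The case $m>n$ is trivial, so let $m\le n$ and put $V=H_m(X)$. By (2.1) and Lemma 2.1(c), each $W_j\otimes V$ is finitely generated over $\Pi_j$.

Finite generating sets of these modules involve only finitely many elements of $V$. Let $V'$ be the submodule generated by those elements. Then $W_j\otimes(V/V')=0$ for all $j$, so $V=V'$.

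Kill $V$ to obtain an $m$-acyclic finite enlargement $X'$ of $X$. Each $W_j\otimes X'$ is $\mathrm{FP}_n$ by Lemma 2.1(b). By induction $X'$ is $\mathrm{FP}_n$, and hence so is $X$. ∎

**Lemma 2.3.** *Let $G$ be a group.*

(a) *Let $N\le G$ have finite index and let $k$ be a commutative ring. A complex of $kG$-modules is $\mathrm{FP}_n$ over $kG$ if and only if it is $\mathrm{FP}_n$ over $kN$.*

(b) *Let $q>1$ be a power of a prime $p$. The trivial $\mathbb ZG$-module $\mathbb Z/q$ is $\mathrm{FP}_m$ if and only if $G$ is $\mathrm{FP}_m$ over $\mathbb F_p$.*

*Proof.* (a) Replace the complex by a projective resolution, and apply Lemma 2.2 to the $(kN,kG)$-bimodule $kG$.

(b) Let $Q$ be a free $\mathbb ZG$-resolution of $\mathbb Z$. The cone of multiplication by $q$ on $Q$ is a free resolution of $\mathbb Z/q$. Its reduction modulo $p$ is $Q/pQ\oplus(Q/pQ)[1]$. So if $\mathbb Z/q$ is $\mathrm{FP}_m$, Lemmas 2.2 and 2.1(d) show that $Q/pQ$ is $\mathrm{FP}_m$ over $\mathbb F_pG$. This complex resolves $\mathbb F_p$.

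Conversely, suppose $F$ is a finite $\mathbb F_pG$-complex and $F\to\mathbb F_p$ has $m$-acyclic cone. The module $\mathbb F_pG$ has the resolution $\mathbb ZG\xrightarrow{p}\mathbb ZG$, so every term of $F$ is $\mathrm{FP}_\infty$ over $\mathbb ZG$. Repeated use of Lemma 2.1(b) shows that $F$, then $\mathbb F_p$, and then $\mathbb Z/q$ are $\mathrm{FP}_m$ over $\mathbb ZG$. ∎

## 3. Monoids with finitely many left ideals

For the $\mathscr R$-class $R$ of $x\in M$, write $\mathbb ZR$ for the right module $\mathbb Z[xM]/\mathbb Z[xM\setminus R]$. We use these standard facts [CP, Chapter 2].

* The Schützenberger group $G_R$ acts freely on the left of $R$, with the $\mathscr H$-classes as orbits. This makes $\mathbb ZR$ a $(\mathbb ZG_R,\mathbb ZM)$-bimodule.
* For $R=R_e$, this is the action of $G_e$ by left multiplication.
* By Green's lemma, the right module $\mathbb ZR$ depends up to isomorphism only on the $\mathscr D$-class of $R$.

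The first step does not need regularity and applies to every module.

**Theorem 3.1.** *Let $M$ have finitely many left ideals and satisfy the descending chain condition on principal right ideals. Let $P$ be a projective resolution of a left $\mathbb ZM$-module $V$. Then $V$ is $\mathrm{FP}_n$ if and only if $\mathbb ZR\otimes_{\mathbb ZM}P$ is $\mathrm{FP}_n$ over $\mathbb ZG_R$ for every $\mathscr R$-class $R$. It suffices to test one $\mathscr R$-class in each $\mathscr D$-class.*

*Proof.* There are finitely many $\mathscr D$-classes, and each $\mathbb ZR$ is free of finite rank over $\mathbb ZG_R$. By Lemma 2.2, it is enough to show that a module $K$ with $\mathbb ZR\otimes K=0$ for all $R$ is zero.

Suppose $K\ne0$. Choose a principal right ideal $xM$ minimal subject to $\mathbb Z[xM]\otimes K\neq0$, and let $R$ be the $\mathscr R$-class of $x$. The sequence
$$\bigoplus_{yM\subsetneq xM}\mathbb Z[yM]\longrightarrow\mathbb Z[xM]\longrightarrow\mathbb ZR\longrightarrow0$$
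is exact. After tensoring with $K$, both outer terms vanish. This is a contradiction. ∎

**Proposition 3.2.** *Let $M$ be regular, let $e$ be an idempotent, and let $P$ be a projective resolution of $\mathbb Z$. Then $\mathbb ZR_e\otimes_{\mathbb ZM}P$ is quasi-isomorphic to $C(e)$ over $\mathbb ZG_e$.*

*Proof.* Define
$$D_q=\bigoplus_{\rho_0\subsetneq\dots\subsetneq\rho_q=eM}\mathbb Z\rho_0,$$
where the $\rho_j$ are principal right ideals. The differential is $\sum_{j=0}^{q-1}(-1)^jd_j$, where $d_j$ omits $\rho_j$ and $d_0$ uses the inclusion $\rho_0\subset\rho_1$. Let $G_e$ act by left multiplication on both chains and coefficients. Then $D$ is a complex of $(\mathbb ZG_e,\mathbb ZM)$-bimodules. By regularity each $\rho_0$ is generated by an idempotent, so each $D_q$ is projective over $\mathbb ZM$.

Grouping basis elements by their coefficient $x$ gives a decomposition of complexes of abelian groups
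$$D=\bigoplus_{x\in eM}D^x.\tag{3.1}$$
Here $D^x$ is the shifted augmented chain complex of the poset $\{\rho:xM\subseteq\rho\subsetneq eM\}$. If $x\in R_e$, this poset is empty and $D^x$ is $\mathbb Z$ in degree $0$. Otherwise the poset has a least element, and $D^x$ is acyclic. So $D$ resolves $\mathbb ZR_e$.

We have $D\otimes_{\mathbb ZM}\mathbb Z=C(e)$. The two augmentations therefore give $G_e$-equivariant quasi-isomorphisms
$$\mathbb ZR_e\otimes P\longleftarrow\operatorname{Tot}(D\otimes P)\longrightarrow C(e).\qquad∎$$

**Proof of Theorem A.** By Theorem 3.1 and Proposition 3.2, we need only check the chain condition. Suppose $f_1M\supsetneq f_2M\supsetneq\cdots$ with each $f_i$ idempotent. Successively replace $f_{i+1}$ by the idempotent $f_{i+1}f_i$, which generates the same right ideal. Then
$$f_if_{i+1}=f_{i+1}f_i=f_{i+1}\ne f_i.$$
Hence $Mf_1\supsetneq Mf_2\supsetneq\cdots$, which is impossible. ∎

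**Proof of Theorem B(1).** The complex $\Delta_e$ is finite, so the kernel $N$ of the action of $G_e$ on it has finite index. By Lemma 2.3(a), we may replace $G_e$ by $N$, both in the criterion of Theorem A and in the stated conditions.

Over $\mathbb ZN$, the complex $C(e)$ is a bounded complex of finitely generated free abelian groups with trivial action. It is therefore quasi-isomorphic to
$$\bigoplus_i\widetilde H_i(\Delta_e;\mathbb Z)[i+1].$$
Decompose each homology group into copies of $\mathbb Z$ and cyclic groups of prime power order. Lemma 2.1(d),(e) and Lemma 2.3(b) give the stated conditions. The summands with $i\ge n-1$ impose no condition. ∎

Theorem 3.1 also shows that the equivalence proposed by Ruškuc is correct for the bimodule property. Call $M$ *bi-$\mathrm{FP}_n$* if $\mathbb ZM$ is $\mathrm{FP}_n$ over $\mathbb Z[M\times M^{\rm op}]$. This is the terminology of [Pr], where it is shown that for groups the property is equivalent to $\mathrm{FP}_n$.

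**Corollary 3.3.** *A regular monoid with finitely many left and right ideals is bi-$\mathrm{FP}_n$ if and only if all its maximal subgroups are $\mathrm{FP}_n$.*

*Proof.* Let $Q$ be a free bimodule resolution of $\mathbb ZM$, and apply Theorem 3.1 to $M\times M^{\rm op}$. The complexes to be tested are
$$\mathbb ZR_e\otimes_{\mathbb ZM}Q\otimes_{\mathbb ZM}\mathbb ZL_f$$
over $G_e\times G_f^{\rm op}$. Here $e,f$ range over idempotent representatives of the $\mathscr D$-classes of $M$, and the left module $\mathbb ZL_f$ is defined dually to $\mathbb ZR_e$.

The resolution $Q$ splits as a resolution of right modules, so $Q\otimes\mathbb ZL_f$ is a free resolution of $\mathbb ZL_f$. The test complex is thus quasi-isomorphic to $D\otimes\mathbb ZL_f$, with $D$ as in Proposition 3.2. For an idempotent $g$ we have $\mathbb Z[gM]\otimes\mathbb ZL_f=\mathbb Z[gM\cap L_f]$. Hence, in the notation of (3.1),
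$$D\otimes\mathbb ZL_f=\bigoplus_{x\in eM\cap L_f}D^x.$$
Its homology is $\mathbb Z[R_e\cap L_f]$, in degree $0$. This is zero if $e\neq f$, and is the bimodule $\mathbb ZG_e$ if $e=f$. The result now follows from the group case. ∎

## 4. Infinitely many left ideals

Here $\mathbb ZR_e$ may have infinite rank over $\mathbb ZG_e$, so Lemma 2.2 does not apply. We use the following instead.

**Proposition 4.1.** *Let $e$ be an idempotent of a ring $\Lambda$. Suppose that $\mathfrak a=\Lambda e\Lambda$ is, as a left module, a direct sum of copies of $\Lambda e$. Write $\bar\Lambda=\Lambda/\mathfrak a$ and $\bar X=X/\mathfrak aX$.*

(a) *Let $X$ be a complex of free $\Lambda$-modules such that $\bar X$ is $\mathrm{FP}_n$ over $\bar\Lambda$. Then $X$ has a finite enlargement $Y$ with $\bar Y$ $n$-acyclic.*

(b) *Let $Y$ be a complex of projective $\Lambda$-modules with $\bar Y$ $n$-acyclic. Then $Y$ is $\mathrm{FP}_n$ over $\Lambda$ if and only if $eY$ is $\mathrm{FP}_n$ over $e\Lambda e$.*

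*Proof.* (a) Suppose we have a finite enlargement $Y$ of $X$ whose terms are direct sums of copies of $\Lambda$ and $\Lambda e$, and such that $\bar Y$ is $(m-1)$-acyclic, where $m\le n$. For small enough $m$ we can take $Y=X$. We show how to increase $m$ by one.

The complex $\bar Y$ is a finite enlargement of $\bar X$, so it is $\mathrm{FP}_n$. Hence $H_m(\bar Y)$ is finitely generated. Represent its generators by $y_1,\dots,y_s\in Y_m$, so that $dy_t\in\mathfrak aY_{m-1}$.

Every term of the subcomplex $\mathfrak aY$ is a direct sum of copies of $\Lambda e$. Choose finitely many summands in degree $m-1$ containing all the $dy_t$. Then choose finitely many summands in degree $m-2$ containing the boundaries of those already chosen, and continue downwards. This gives a finite subcomplex $E\subseteq\mathfrak aY$, concentrated in degrees $<m$, with $\bar\Lambda\otimes E=0$.

Form a complex $F$ by adding $\Lambda^s$ to $E$ in degree $m$, with the $t$-th basis vector having boundary $dy_t$. Extend the inclusion of $E$ to a chain map $F\to Y$ by sending that vector to $y_t$. Let $Y'$ be the cone of this map. Then $\bar Y'$ is the cone of $\bar\Lambda^s[m]\to\bar Y$, so it is $m$-acyclic. The complex $Y'$ is a finite enlargement of $X$ with terms of the required form.

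(b) Use descending induction on $m$ such that $Y$ is $(m-1)$-acyclic. If $m>n$, both $Y$ and $eY$ are $n$-acyclic. So let $m\le n$ and put $V=H_m(Y)$. Then $H_m(eY)=eV$. By (2.1), $V/\mathfrak aV=H_m(\bar Y)=0$, so $V=\Lambda eV$.

Suppose that $Y$ or $eY$ is $\mathrm{FP}_n$. Then $V$ is finitely generated over $\Lambda$, or $eV$ is finitely generated over $e\Lambda e$. In either case finitely many elements of $eV$ generate $V$, which gives a surjection $(\Lambda e)^s\to V$.

Kill $V$ using this surjection, and call the result $Y'$. Then $Y'$ is $m$-acyclic and $\bar Y'=\bar Y$. Moreover, $Y'$ and $eY'$ are finite enlargements of $Y$ and $eY$, over $\Lambda$ and $e\Lambda e$ respectively. The induction hypothesis and Lemma 2.1(b) show that both $Y$ and $eY$ are $\mathrm{FP}_n$. ∎

**Proof of Theorem C.** The Rees theorem, applied to the principal factor of $J_k$, shows that $x,mx\in J_k$ implies $mx\mathrel{\mathscr L}x$, and dually. Consequently
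$$\Lambda_ke_k\Lambda_k=\mathbb ZJ_k,\qquad \Lambda_ke_k=\mathbb ZL_{e_k},\qquad e_k\Lambda_k=\mathbb ZR_{e_k},\qquad e_k\Lambda_ke_k=\mathbb ZG_{e_k}.$$
As a left module, $\mathbb ZJ_k$ is the direct sum of the spans of its $\mathscr L$-classes. By Green's lemma each summand is isomorphic to $\Lambda_ke_k$. So Proposition 4.1 applies to $(\Lambda_k,e_k)$, with quotient ring $\Lambda_{k+1}$.

We claim that the tests at levels $r,\dots,k$ all succeed if and only if $P^k$ is $\mathrm{FP}_n$ over $\Lambda_k$. This is trivial for $k=r+1$, since $P^{r+1}=0$. Assume it holds for $k+1$.

If $P^k$ is $\mathrm{FP}_n$, then so is $P^{k+1}$, by the first part of Lemma 2.2. So in proving either direction we may assume that $P^{k+1}$ is $\mathrm{FP}_n$. Proposition 4.1(a) then supplies a model at level $k$. For any model $Y$, Proposition 4.1(b) and Lemma 2.1(b) give
$$e_kY\text{ is }\mathrm{FP}_n\iff Y\text{ is }\mathrm{FP}_n\iff P^k\text{ is }\mathrm{FP}_n.$$
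This proves the claim. Since $P^1=P$, the case $k=1$ is the stated criterion.

If $J_k$ has finitely many $\mathscr L$-classes, then $e_k\Lambda_k$ is free of finite rank over $\mathbb ZG_{e_k}$. Hence $e_kY$ is a finite enlargement of $e_kP^k=\mathbb ZR_{e_k}\otimes P$. By Proposition 3.2, the latter is quasi-isomorphic to $C(e_k)$. ∎

### The completely simple case

Let $M=U^1$, in the notation of Theorem D. Put $e_a=(a,1,b_0)$ and $e=e_{a_0}$. Following [S1], define an $M$-graph $\Gamma_T$ with vertex set $Me$ and two kinds of edges:

* $m\varepsilon_a$, from $me$ to $me_a$, for $m\in M$ and $a\in\bar A$;
* $s\eta_t$, from $s$ to $s(a_0,t,b_0)$, for $s\in Me$ and $t\in T$.

Label the edge $(a',g,b)\varepsilon_a$ by $(a,b)$, and the edge $s\eta_t$ by $t$. The multiplication rule gives the following description.

**(∗)** The subgraphs $\Theta_a=e_a\Gamma_T$, for $a\in A$, are disjoint copies of the Cayley graph $\Theta$ of $G$ with respect to $\psi_T$. The only other edges are the $\varepsilon_a$, one joining $\Theta_{a_0}$ to each other copy. Every element of $M$ maps each copy into a single copy, preserving labels.

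Apply Theorem C with $n\geq 1$. The test at the level $\{1\}$ says that $A$ is finite. Assume this, and let $T$ be finite. Lift the augmentation to a chain map $C_*(\Gamma_T)\to P$, and let $Y$ be its cone. Then
$$H_{i+1}(Y)=\widetilde H_i(\Gamma_T),\qquad H_{i+1}(e_aY)=\widetilde H_i(\Theta_a).$$
Since $\mathbb ZU=\bigoplus_ae_a\mathbb ZM$, we have $\mathbb ZU\cdot Y=\bigoplus_ae_aY$. By (∗), the inclusion of this subcomplex in $Y$ is a quasi-isomorphism. So $Y$ is a model.

Suppose the test succeeds for $T=\varnothing$. Then $\widetilde H_0(\Theta)$ is generated by finitely many classes $[t]-[1]$, and these elements $t$ form a set $T$ with $\psi_T$ onto. Whenever $\psi_T$ is onto, $\pi_1(\Theta)=N_T$, so $eY$ is quasi-isomorphic to $N_T^{\rm ab}[2]$. We have recovered the following.

**Corollary 4.2** (Steinberg [S1]). *For $n\ge2$, $U$ is $\mathrm{FP}_n$ if and only if $A$ is finite and there is a finite $T\subseteq G$ with $\psi_T$ onto and $N_T^{\rm ab}$ of type $\mathrm{FP}_{n-2}$ over $\mathbb ZG$.*

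## 5. Topological finiteness

A projective $M$-CW complex is built from $M$-cells $Mf\times B^q$, with $f$ idempotent. The monoid $M$ is $\mathrm F_n$ if there is a contractible such complex with finitely many $M$-cells of dimension $\le n$. We use two results of Gray and Steinberg [GS, Lemma 6.4 and Theorem 6.15].

* $M$ is $\mathrm F_2$ if and only if there is a simply connected projective $M$-CW $2$-complex with finitely many $M$-cells.
* For $n\ge2$, $M$ is $\mathrm F_n$ if and only if it is $\mathrm F_2$ and $\mathrm{FP}_n$.

To *fill* a loop $\gamma$ means to attach a free cell $M\times B^2$, with $\{m\}\times B^2$ attached along $m\gamma$. Up to homotopy we may always take $\gamma$ to be an edge loop.

**Lemma 5.1.** *Let $\Gamma$ be a connected projective $M$-graph with finitely many $M$-cells. Then $M$ is $\mathrm F_2$ if and only if $\Gamma$ can be made simply connected by filling finitely many loops.*

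*Proof.* Sufficiency is immediate. For necessity, let $X$ be a simply connected projective $M$-CW $2$-complex with finitely many $M$-cells.

An equivariant map $Mf\times B^q\to Z$ is the same as a map $B^q\to fZ$. The spaces $f\Gamma$ and $fX^{(1)}$ are connected, being retracts of connected graphs. So we can construct, cell by cell, equivariant cellular maps
$$\alpha:\Gamma\to X^{(1)},\qquad\beta:X^{(1)}\to\Gamma.$$
In the same way we obtain an equivariant family of paths $h_v$ from $v$ to $\beta\alpha(v)$, indexed by the vertices of $\Gamma$.

For each generating $2$-cell of $X$, fill the image under $\beta$ of its boundary. For each generating edge $\varepsilon:u\to v$ of $\Gamma$, fill the loop $\varepsilon\,h_v\,(\beta\alpha\varepsilon)^{-1}h_u^{-1}$. Call the resulting complex $Z$.

Every loop $\gamma$ of $\Gamma$ is freely homotopic in $Z$ to $\beta\alpha\gamma$. This loop is null-homotopic, because $\beta$ extends to a map $X\to Z$. ∎

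**Proof of Theorem D.** By Corollary 4.2, it is enough to prove the following. If $A$ and $T$ are finite and $\psi_T$ is onto, then $M=U^1$ is $\mathrm F_2$ if and only if $N_T$ is finitely normally generated in $\Phi_T$. Under these hypotheses Lemma 5.1 applies to $\Gamma_T$.

Suppose $w_1,\dots,w_s$ normally generate $N_T$. Fill the loops at $e$ with these labels. Their translates include the loops with these labels at every vertex of every $\Theta_a$. So each copy becomes simply connected, and by (∗) so does the whole complex.

Conversely, suppose $M$ is $\mathrm F_2$. By Lemma 5.1, filling finitely many loops makes $\Gamma_T$ simply connected. By (∗), each of these loops is homotopic in $\Gamma_T$ to a finite product of conjugates of loops that lie in single copies $\Theta_a$. Fill these latter loops $\delta_1,\dots,\delta_s$ instead. All translates of the original loops become null-homotopic, so the resulting complex is again simply connected.

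By (∗), every $2$-cell is now attached within a single copy, along a loop carrying the label $w_j\in N_T$ of some $\delta_j$. The complex retracts onto $\Theta_{a_0}$ together with the discs attached to it, so this subcomplex is simply connected. Hence $N_T=\pi_1(\Theta_{a_0})$ is generated by $\Phi_T$-conjugates of $w_1,\dots,w_s$. ∎

**Proof of Theorem B(2).** Suppose $M$ is $\mathrm F_2$, and let $X$ be a simply connected projective $M$-CW complex with finitely many $M$-cells. Let $e$ be an idempotent of the minimal ideal. The retract $eX$ is simply connected. The group $G_e$ acts freely on its cells with finitely many orbits, because it does so on each set $eMf\subseteq R_e$. Thus $G_e$ is finitely presented.

Conversely, assume that $M$ is $\mathrm{FP}_2$ and that the maximal subgroup of its minimal ideal is finitely presented. We must prove that $M$ is $\mathrm F_2$. By Kobayashi's criterion ([Ko]; see [GP, Theorem 6]), type $\mathrm{FP}_1$ gives a finite subset of $M$ whose right Cayley graph $\Gamma$ is connected.

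Let $X$ be obtained from $\Gamma$ by filling finitely many loops. Each cell of $X$ is uniquely of the form $m\sigma$, with $m\in M$ and $\sigma$ one of finitely many generating cells. For a right ideal $I$, the cells with $m\in I$ form a subcomplex $X_I$. The assignment $I\mapsto X_I$ preserves unions and intersections. For an idempotent $f$, the subcomplex $X_{fM}=fX$ is connected. Hence every $X_I$ has finitely many components.

We make $X_\rho$ simply connected for each principal right ideal $\rho$, working upwards through the finite poset of these ideals. Each step fills finitely many loops. Later steps do not change the $1$-skeleton, so they preserve what has been achieved. The final step $\rho=M$ proves the theorem.

Suppose then that $X_\rho$ is simply connected for all $\rho\subsetneq eM$, and put $Z=X_{eM\setminus R_e}$. The group $G_e$ acts on $eX$ and preserves $Z$. It acts freely, with finitely many orbits, on the cells of $eX$ outside $Z$.

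*Case 1: $Z$ is empty.* Then $e$ lies in the minimal ideal. The group $\pi_1(eX)$ is the kernel of a surjection from the finitely generated group $\pi_1(G_e\backslash eX)$ onto the finitely presented group $G_e$. It is therefore the normal closure of finitely many elements. Filling the corresponding loops makes $eX$ simply connected.

*Case 2: $Z$ is nonempty.* Build $Z$ by adding the simply connected complexes $X_\rho$, for $\rho\subsetneq eM$, one at a time. Each intersection that occurs has the form $X_I$, so it has finitely many components. By van Kampen's theorem, each component of $Z$ has finitely generated fundamental group. After filling finitely many loops, we may therefore assume that every loop in $Z$ is null-homotopic in $eX$.

Collapse each component of $Z$ to a point. This gives a $G_e$-complex $Q$ with the same fundamental group as $eX$. Let $\Sigma$ be the finite set of collapsed points, and let $H\le G_e$ be its pointwise stabiliser, which has finite index. If $|\Sigma|>1$, then $\Delta_e$ is disconnected. In that case Theorem B(1), with $n=2$ and $i=0$, shows that $G_e$ is finitely generated, and hence so is $H$.

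Fix $v_0\in\Sigma$. For every vertex $v$ of $Q$, choose a path $p_v$ from $v_0$ to $v$. Take $p_{v_0}$ constant, and arrange that $p_{hv}=hp_v$ for $v\notin\Sigma$ and $h\in H$. Consider the following finitely many loops:

* $p_v(hp_v)^{-1}$, for $v\in\Sigma\setminus\{v_0\}$ and $h$ in a finite generating set of $H$ (there are none if $|\Sigma|=1$);
* $p_u\varepsilon p_v^{-1}$, for one edge $\varepsilon:u\to v$ in each $H$-orbit of edges.

Attach discs along all their $H$-translates. The first family gives $hp_v\simeq p_{hv}$ for all $h\in H$ and all vertices $v$. The second family then makes $p_u\varepsilon p_v^{-1}$ null-homotopic for every edge $\varepsilon$. These loops generate $\pi_1(Q,v_0)$, so the result is simply connected.

The collapsed subcomplexes are connected, so the finitely many chosen loops lift to loops in $eX$. Filling these lifts attaches discs along all their $H$-translates, and so makes $eX$ simply connected. ∎

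## 6. Examples and the questions of Gray and Pride

### The minimal ideal does not determine $\mathrm{FP}_n$

For a group $H$, let $M_H=H\sqcup\{a,b\}$, where $\{a,b\}$ is a left zero semigroup on which every element of $H$ acts as a two-sided identity. This monoid is regular and has finitely many left and right ideals. Its minimal ideal has trivial maximal subgroups.

The complex $\Delta_1$ consists of two points, while the corresponding complex of left ideals is a single point. Theorem B and its dual give the following.

**Corollary 6.1.** *The monoid $M_H$ is always right-$\mathrm{FP}_\infty$. For $n\ge1$, it is left-$\mathrm{FP}_n$ if and only if $H$ is $\mathrm{FP}_{n-1}$.*

If $H$ is not finitely generated, then $M_H$ is not left-$\mathrm{FP}_2$. So [GP, Corollary 2] does not extend to any $n\ge2$, even for monoids with three idempotents.

### Every finite homotopy type occurs in Theorem B

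**Proposition 6.2.** *Let $L$ be a nonempty finite simplicial complex and $H$ a group. There is a regular monoid $M(L,H)$ with finitely many left and right ideals, with group of units $H$, with all other maximal subgroups trivial, and with $\Delta_1\simeq L$.*

*Proof.* After subdividing, assume that $L$ is flag. Let $\Xi$ be the complement of its $1$-skeleton. We use the free partially commutative left regular band $S$ of [MSS].

The elements of $S$ are pairs $(W,o)$, where $W$ is a set of vertices and $o$ is an acyclic orientation of the subgraph of $\Xi$ induced on $W$. The product $(W,o)(W',o')$ has vertex set $W\cup W'$. It uses $o$ on $W$ and $o'$ on $W'\setminus W$, and directs the remaining edges away from $W$. Then $S$ is a finite monoid of idempotents, and $S\setminus\{1\}$ is an ideal.

Put $M(L,H)=H\sqcup(S\setminus\{1\})$, with every element of $H$ acting as a two-sided identity on the second part. Its proper principal right ideals are those of $S$.

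The right ideal $vS$ generated by a single vertex $v$ consists of the orientations in which $v$ is a source. Every nonempty acyclic orientation has a source, so the cones $\{\rho:\rho\subseteq vS\}$ cover $\Delta_1$. For a nonempty set $\sigma$ of vertices, $\bigcap_{v\in\sigma}vS$ is nonempty exactly when $\sigma$ is a simplex of $L$. In that case it equals $(\sigma,\varnothing)S$, so the corresponding intersection of cones is a cone. The nerve theorem gives $\Delta_1\simeq L$. ∎

Taking $L$ to be a sphere or a Moore space shows that the degree shifts in Theorem B cannot be improved.

The fields $\mathbb F_p$ cannot be avoided either. Bestvina and Brady [BB] associate to a finite flag complex $K$ a group that is $\mathrm{FP}_m$ over a ring $k$ if and only if $\widetilde H_i(K;k)=0$ for all $i<m$. Let $H^{(p)}$ be the group obtained from a complex whose only nonzero reduced integral homology group is $H_1=\mathbb Z/p$. Both $H^{(2)}$ and $H^{(3)}$ are $\mathrm{FP}_1$ but not $\mathrm{FP}_2$.

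By Theorem B, for $n\ge2$ the monoid $M(\mathbb{RP}^2,H)$ is $\mathrm{FP}_n$ exactly when $H$ is $\mathrm{FP}_{n-2}$ over $\mathbb F_2$. Hence $M(\mathbb{RP}^2,H^{(3)})$ is $\mathrm{FP}_\infty$, whereas $M(\mathbb{RP}^2,H^{(2)})$ is $\mathrm{FP}_3$ but not $\mathrm{FP}_4$. These two monoids have the same posets of one-sided ideals, and their corresponding maximal subgroups have the same integral finiteness properties.

### Simple monoids

Gray and Pride [GP, §7] also ask whether, for every $n\ge1$, some simple monoid of type left- and right-$\mathrm{FP}_n$ has no maximal subgroup of type $\mathrm{FP}_n$. An elementary argument shows that one monoid works for all $n$.

Let $G$ be a group that is not finitely generated. Let $M=\mathbb N\times G\times\mathbb N$ be its Bruck–Reilly extension by the trivial endomorphism. This is a bisimple inverse monoid whose maximal subgroups are all isomorphic to $G$ [Ho, §5.6]. For $c=(1,1_G,0)$ we have
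$$(i,g,j)c=(i,g,j-1)\quad(j\ge1),\qquad(i,g,0)c=(i+1,1_G,0).$$

The graph with edges $x\to xc$ is connected, since every vertex leads to a power of $c$. Each vertex has exactly one outgoing edge, and $i-j$ increases along edges, so the graph is a tree. Its chain complex is a free resolution
$$0\to\mathbb ZM\to\mathbb ZM\to\mathbb Z\to0.$$
Thus $M$ is left-$\mathrm{FP}_\infty$, and by inversion it is right-$\mathrm{FP}_\infty$. None of its maximal subgroups is $\mathrm{FP}_1$.
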